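\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bq}{\bm q}
\newcommand{\bA}{\bm A}
\newcommand{\bE}{\bm E}
\newcommand{\bB}{\bm B}
\newcommand{\bz}{\bm\zeta}
\newcommand{\bc}{\bm\chi}
\newcommand{\bs}{\bm\sigma}
\newcommand{\ep}{\epsilon}

\begin{document}

\begin{center}
{\LARGE\bf Regular vertices of conserved currents\\[2mm]
for massive particles of any spin}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
An explicit covariant basis is given for the matrix elements of a conserved
symmetric current of any rank $J$ between two massive particles, $X_2$ and
$X_1$, of any integer or half-integer spins. Its form factors are proved to
have no kinematic singularities and to obey no kinematic constraints, as
functions of both the squared momentum transfer $t$ and the mass splitting.
A second regular basis is constructed for equal masses. It solves the
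identical-particle condition for a Majorana particle and shows that all its
odd-rank couplings are of the anapole type. An equal-mass vertex is the limit
of a regular transition vertex if and only if it satisfies finitely many
conditions at $t=0$, whose number is obtained for all spins and ranks.
Bases of definite parity are also derived, and the vector vertex is checked
against the endpoint behavior of the decay helicity amplitudes.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Transitions between two massive particles induced by a conserved current occur
throughout nuclear and particle physics. Examples are Dalitz decays, the
gravitational $N\to\Delta$ transition and the radiative transitions of nearly
degenerate Majorana particles. The matrix element is expanded in covariant
structures, with form factors depending on the squared momentum transfer $t$.
If the structures become dependent at some $t$, the form factors acquire
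spurious poles. If the structures are singular, the form factors obey hidden
constraints. A basis with neither defect, in the sense of Bardeen, Tung and
Tarrach~\cite{BT,Tarrach}, will be called regular.

Choi and Jeong~\cite{CJ1} derived the general vector vertex of two integer-spin
particles and its Majorana constraints. They found $6s+1$ transverse terms for
equal spins and $6s+3$ for unequal spins, where $s$ is the smaller spin. They
later treated three arbitrary spins~\cite{CJ2}, using operators with inverse
threshold factors and imposing gauge invariance with a projector that
annihilates the real-photon coupling. Tensor bases for arbitrary spin were
developed in Ref.~\cite{CLLM} and, for general operators, most recently in
Refs.~\cite{STY,HTWY}. These constructions aim at completeness and independence
at generic momenta.

Regular bases are known in two situations. Without a conservation law, they
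were found long ago for arbitrary spins~\cite{Williams}, including vertices
with an off-shell symmetric tensor~\cite{PRD70}. For the conserved vector
current at fixed masses they belong to the classical form-factor
literature~\cite{Trueman,TH,DEK} and its modern continuation~\cite{ER}.\footnote{The
comparison with Ref.~\cite{PRD70} rests on its abstract, which mentions no
conservation law. Refs.~\cite{Trueman,TH} are credited without having been
re-examined. No novelty is claimed for the vector current at fixed masses, or
for the number of form factors at generic $t$.} Conserved currents of higher
rank are less well understood. The parametrization of the $1/2\to1/2$ and
$1/2\to3/2$ transitions of the energy-momentum tensor in Ref.~\cite{Kim}
contains poles at $t=0$. Matsui~\cite{Matsui} recently observed that a
transition vertex can be written in terms of the Riemann tensor at the price
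of inverse powers of the mass splitting, and left open the classification of
the regular couplings of levels with spin.

In this work {\it we construct, for all spins and every rank of the conserved
current, an explicit basis that is regular simultaneously in $t$ and in the
mass splitting, and we determine exactly how it differs from the regular
equal-mass basis in the degenerate limit.} To our knowledge these results are
new. For a vector current the basis is a covariant form of the electric,
magnetic and toroidal multipole expansion~\cite{DC}, which also underlies the
extended Siegert theorem~\cite{FF}. The tools are classical invariant theory
and the standard reduction of monomials by leading terms.

Section~\ref{sec:vertex} gives a criterion for regularity and constructs the
transition basis. Section~\ref{sec:equal} treats equal masses, the Majorana
condition and the degenerate limit. Parity and the decay helicity amplitudes
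are discussed in Section~\ref{sec:helicity}, and
Section~\ref{sec:conclusions} contains our conclusions.

\section{Vertex of two massive particles and a conserved current}
\label{sec:vertex}

Let $X_i$ have mass $m_i>0$, spin $s_i$ and momentum $p_i$. No ordering of the
masses is assumed, so the integer $d=s_2-s_1$ can be taken non-negative. We set
\begin{equation}
p=p_2+p_1,\qquad k=p_2-p_1,\qquad t=k^2,\qquad \Delta=p\cdot k=m_2^2-m_1^2 .
\end{equation}
A symmetric current of rank $J\geq1$, not required to be traceless, is
contracted with an arbitrary vector $e$. The vertex and its conservation law are
\begin{equation}
\Gamma=e_{\mu_1}\cdots e_{\mu_J}\,
\langle X_1|{\cal O}^{\mu_1\cdots\mu_J}|X_2\rangle,\qquad
D\Gamma=0\quad\mbox{with}\quad D=k^\mu\frac{\partial}{\partial e^\mu}.
\end{equation}
Equivalently, $\Gamma$ is unchanged when a multiple of $k$ is added to $e$.
Every vertex below is understood to be conserved.

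A massive spin-$s$ state can be described by the $2s$-th power of one Weyl
spinor~\cite{Williams,AHH}. Thus $\Gamma$ is a homogeneous polynomial of degree
$2s_1$ in a row spinor $a$ and of degree $2s_2$ in a column spinor $b$. The
conversion to and from the usual wave tensors is polynomial in the momenta, so
this choice does not affect regularity. With $\tilde b=b^{T}i\sigma_2$, which
transforms like $a$, we define
\begin{equation}
x=ab,\qquad \bc=a\bs b,\qquad \bz=\tilde b\bs b,\qquad \bz^2=0 .
\end{equation}
The chirality is chosen so that $x$ and
\begin{equation}
a\,(X^0-\bs\cdot\bm X)(X'^0+\bs\cdot\bm X')\,b=x\,X\cdot X'+Z(X,X')
\end{equation}
are Lorentz invariant for any four-vectors $X$ and $X'$. Here
\begin{equation}
Z(X,X')=\bc\cdot(X^0\bm X'-X'^0\bm X-i\,\bm X\times\bm X').
\label{eq:Z}
\end{equation}

The vertex is determined by its value in the $X_2$ rest frame, where it is
rotationally invariant and
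\begin{equation}
k=(\omega,\bq),\qquad e=(\phi,\bA),\qquad
\bq^2=\omega^2-t,\qquad \Delta=2m_2\omega-t .
\end{equation}
Any rest-frame expression is made covariant by reading its three-vectors as
four-vectors orthogonal to $v=p_2/m_2$. This puts only powers of $m_2$ in
denominators. Letting $k$ vary freely at fixed $m_2$ amounts to varying $m_1$.
Fixed masses correspond to a line in the $(\omega,t)$ plane, which passes
through the origin only for $m_1=m_2$.

\subsection{Counting and regularity}
\label{subsec:criterion}

We call the set of complex $k$ with given $(\omega,t)$ a fiber. On a fiber with
$\bq^2\neq0$, a complex rotation gives $\bq=(0,0,\kappa)$. The vertex then
depends on $e$ only through $A_1\pm iA_2$ and $\omega A_3-\kappa\phi$, which
have helicities $\pm1$ and $0$. The two spins couple to
$S=d,\ldots,s_1+s_2$. Invariance about the third axis leaves
\begin{equation}
{\cal N}=\sum_{S=d}^{s_1+s_2}n(S,J)
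\end{equation}
helicity amplitudes, where $n(S,J)$ counts the monomials of degree $J$ in these
three variables with total helicity $|h|\leq S$. Summing over $h$ gives
\begin{equation}
\sum_{S,J\geq0}n(S,J)\,\xi^S\tau^J
=\frac{1+w}{(1-\xi)(1-w)(1-\tau)(1-\tau^2)},\qquad w=\xi\tau .
\label{eq:count}
\end{equation}

Let $\Omega$ be a domain in the complex $(\omega,t)$ plane or in a fixed-mass
line. A vertex is regular over $\Omega$ if it is holomorphic in $k$ on the union
of the fibers over $\Omega$. On a line this is the usual analyticity away from
dynamical singularities. Analyticity in $\Delta$ is a further property of the
dynamics, and our fixed-mass statements do not assume it. A basis $T_i$ is
regular over $\Omega$ if $\Gamma=\sum_if_iT_i$ is a one-to-one correspondence
between regular vertices and arbitrary holomorphic form factors $f_i$.

Suppose that ${\cal N}$ polynomial vertices $T_i$ are linearly independent on
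every fiber over $\Omega$. By the above counting, a regular $\Gamma$ has a
unique expansion wherever $\bq^2\neq0$. On any fiber, including one with
$\bq^2=0$, we can choose ${\cal N}$ sample points $z_j=(k,e,a,b)_j$ with
$\bq\neq0$ and $\det T_i(z_j)\neq0$. By adjusting $\omega$ and one nonzero
component of $\bq$, each point can be moved holomorphically and algebraically
with $(\omega,t)$. Cramer's rule applied to
$\Gamma(z_j)=\sum_if_iT_i(z_j)$ shows that the $f_i$ extend holomorphically, and
the expansion holds everywhere by continuity. If $\Omega$ is a whole line and
$\Gamma$ is polynomial, the $f_i$ are entire and algebraic, and hence
polynomial. Conversely, holomorphic $f_i$ always give a regular vertex. We
therefore have the following criterion: {\it ${\cal N}$ polynomial vertices
that are linearly independent on every fiber over $\Omega$ form a regular basis
over $\Omega$.}

\subsection{The case with \boldmath{$s_1=0$}}
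\label{subsec:one_spin}

For $s_1=0$ and $s_2=S$, the vertex is a polynomial of degree $S$ in the null
vector $\bz$. We use two published theorems.
\begin{itemize}
\item[(F1)] For two vectors $k$ and $e$ with any number of components, the
polynomials annihilated by $k^\mu\partial/\partial e^\mu$ are generated by the
$k^\mu$ and the $k^\mu e^\nu-k^\nu e^\mu$~\cite{DML}.
\item[(F2)] The rotationally invariant polynomials in any number of
three-vectors are generated by their scalar and triple products~\cite{Weyl}.
\end{itemize}
By (F1), a vertex polynomial in $k$ is a polynomial in $\omega$, $\bq$, $\bz$ and
\begin{equation}
\bE=\omega\bA-\phi\,\bq,\qquad \bB=\bq\times\bA ,
\end{equation}
which satisfy
\begin{equation}
\bq\times\bE=\omega\bB,\qquad \bq\cdot\bB=\bE\cdot\bB=0 .
\label{eq:bianchi}
\end{equation}
We average this polynomial over rotations and apply (F2). The triple products
containing $\bq\times\bE$ reduce by Eq.~(\ref{eq:bianchi}). The vertex is thus a
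polynomial, with coefficients in $\mathbb C[\omega,t]$, in eight building blocks:
\begin{gather}
u=\bq\cdot\bz,\qquad \ep=\bE\cdot\bz,\qquad \beta=\bB\cdot\bz,\qquad
\gamma=(\bq\times\bB)\cdot\bz,\nonumber\\
\pi=(\bE\times\bB)\cdot\bz,\qquad \rho=\bq\cdot\bE,\qquad \bE^2,\qquad \bB^2 .
\label{eq:blocks}
\end{gather}
Their degrees $(S,J)$ are $(1,0)$ for $u$, $(1,1)$ for $\ep,\beta,\gamma$,
$(1,2)$ for $\pi$, $(0,1)$ for $\rho$, and $(0,2)$ for $\bE^2,\bB^2$. They obey
nine relations:
\begin{subequations}
\label{eq:rel}
\begin{align}
\rho\,u&=\omega\gamma+\bq^2\ep, \label{eq:ra}\\
\bE^2u&=\rho\,\ep+\omega\pi, \label{eq:rb}\\
\rho\,\gamma&=\bq^2\pi-\omega\bB^2u, \label{eq:rc}\\
\bE^2\gamma&=\rho\,\pi-\omega\bB^2\ep, \label{eq:rd}\\
\rho^2&=\bq^2\bE^2-\omega^2\bB^2, \label{eq:re}\\
\pi u&=\gamma\ep-\omega\beta^2, \label{eq:rf}\\
\bB^2u^2&=-\gamma^2-\bq^2\beta^2, \label{eq:rg}\\
\bB^2u\,\ep&=-\gamma\pi-\rho\beta^2, \label{eq:rh}\\
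\pi^2&=-\bE^2\beta^2-\bB^2\ep^2 . \label{eq:ri}
\end{align}
\end{subequations}
To verify them, note that Eq.~(\ref{eq:bianchi}) implies
\begin{equation}
\omega\,\bq\times\bB=\rho\,\bq-\bq^2\bE,\quad
\omega\,\bE\times\bB=\bE^2\bq-\rho\,\bE,\quad
\omega\,\bB\times\bz=u\bE-\ep\,\bq .
\end{equation}
Contracting the first two identities with $\bz$ gives (\ref{eq:ra}) and
(\ref{eq:rb}). Contracting all three with $\bB\times\bz$ gives (\ref{eq:rc}),
(\ref{eq:rd}) and (\ref{eq:rf}). Equation~(\ref{eq:re}) is the square of
$\bq\times\bE=\omega\bB$. The last three relations express $\gamma^2$,
$\gamma\pi$ and $\pi^2$ as Gram determinants.

We assign the weights $6,4,3,1,1$ to $u,\gamma,\rho,\pi,\bE^2$, and weight zero
to everything else. The left sides of Eq.~(\ref{eq:rel}) have weights
$9,7,7,5,6,7,12,6,2$. The largest weights on the corresponding right sides are
$4,3,6,4,1,4,8,5,1$. Replacing left sides by right sides therefore terminates,
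and leaves only monomials divisible by none of the left sides. We call these
monomials standard. Sorted according to whether they contain $u$, and then
$\bB^2$ or $\gamma$, they form four families:
\begin{equation}
\boxed{
\begin{array}{rl}
{\rm (I)} & u^{n_1+1}\,\ep^{n_2}\beta^{n_3}\gamma^{n_4},\\[1mm]
{\rm (II)} & u\,(\bB^2)^{n_1+1}\beta^{n_2}\gamma^{n_3},\\[1mm]
{\rm (III)} & \pi^{\eta}\,\gamma^{n_1+1}\ep^{n_2}\beta^{n_3}(\bB^2)^{n_4},\\[1mm]
{\rm (IV)} & \pi^{\eta}\rho^{\eta'}(\bE^2)^{n_1}\ep^{n_2}\beta^{n_3}(\bB^2)^{n_4},
\end{array}}
\label{eq:standard}
\end{equation}
with $n_i\geq0$ and $\eta,\eta'\in\{0,1\}$. They span all polynomial vertices
over $\mathbb C[\omega,t]$.

The generating functions of the four families are
\begin{gather}
\frac{\xi}{(1-\xi)(1-w)^3},\qquad \frac{\tau w}{(1-\tau^2)(1-w)^2},\nonumber\\
\frac{w(1+\tau w)}{(1-\tau^2)(1-w)^3},\qquad
\frac{1+\tau w}{(1-\tau)(1-\tau^2)(1-w)^2}.
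\end{gather}
The last three add up to
$(1+\tau w-\tau w^2-\tau^2w)/[(1-\tau)(1-\tau^2)(1-w)^3]$. Since
\begin{equation}
\xi(1-\tau)(1-\tau^2)+(1-\xi)(1+\tau w-\tau w^2-\tau^2w)=(1+w)(1-w)^2,
\end{equation}
the total equals Eq.~(\ref{eq:count}). There are thus exactly $n(S,J)$ standard
monomials $T_i$ of degree $(S,J)$.

To prove their independence, first take $k=(\omega,0,0,\kappa)$ with
$\omega\kappa\neq0$ and choose the gauge $\phi=0$. Then
\begin{gather}
\rho=\omega\kappa A_3,\qquad \bB^2=\kappa^2(A_1^2+A_2^2),\qquad
u=\kappa\zeta_3,\nonumber\\
\gamma\pm i\kappa\beta=-\kappa^2(A_1\pm iA_2)(\zeta_1\mp i\zeta_2).
\end{gather}
The products $\rho^{n_1}(\bB^2)^{n_2}u^{S-h}(\gamma\pm i\kappa\beta)^h$ with
$0\leq h\leq S$ and $n_1+2n_2+h=J$ realize all $n(S,J)$ helicity amplitudes.
The $T_i$ span these products on this fiber, so they are independent on it.
Such fibers are dense, and the $T_i$ are therefore also independent over
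$\mathbb C[\omega,t]$.

Now take any $(\omega_0,t_0)\neq(0,0)$, and suppose that $\sum_ic_iT_i$ vanishes
on its fiber for some constants $c_i$. Because $\bq^2-(\omega_0^2-t_0)$ is an
irreducible polynomial,
\begin{equation}
\sum_ic_iT_i=(\omega-\omega_0)H+(t-t_0)H'
\end{equation}
for some polynomials $H$ and $H'$ of degree $(S,J)$. Averaging makes them
rotationally invariant. In this identity we substitute
\begin{equation}
e\ \to\ (r\cdot k)\,e-(r\cdot e)\,k ,
\end{equation}
with $r=v$ if $\omega_0\neq0$ and $r=k$ otherwise. The left side is multiplied
by $(r\cdot k)^J$. The polynomials $H$ and $H'$ become conserved, so they have
expansions with polynomial coefficients $h_i$ and $h_i'$. Independence over
$\mathbb C[\omega,t]$ gives
\begin{equation}
(r\cdot k)^Jc_i=(\omega-\omega_0)h_i+(t-t_0)h_i' .
\end{equation}
At $(\omega_0,t_0)$ we have $r\cdot k\neq0$, and so $c_i=0$. Hence {\it the
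standard monomials are independent on every fiber other than the one over the
origin.}

\subsection{The case with arbitrary \boldmath{$s_1$}}
\label{subsec:two_spins}

Let $T$ be a monomial of degree $S$ in $\bz$, with $d\leq S\leq s_1+s_2$. Its
lift is
\begin{equation}
\widehat T=x^{s_1+s_2-S}\;
T\,\big|_{\,\bz\to\bc\ {\rm in}\ S-d\ {\rm of\ its\ factors}} .
\label{eq:lift}
\end{equation}
Any one fixed choice of the $S-d$ factors may be used. The lift is conserved
and has degrees $2s_1$ in $a$ and $2s_2$ in $b$. The standard monomials give
exactly ${\cal N}$ lifts. The substitution $a=\tilde b$ sends $x$ to zero and
$\bc$ to $\bz$, and this has two consequences.

First, suppose that the lifts obey a nontrivial linear relation on a fiber.
Dividing by the lowest explicit power of $x$ that occurs and setting
$a=\tilde b$ gives a nontrivial relation among the monomials of a single degree
$S$. Independence on a fiber is therefore inherited by the lifts.

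Second, let $\Gamma$ be a polynomial vertex. At $a=\tilde b$ it becomes a
one-spin vertex with $S=s_1+s_2$. We expand that vertex and subtract the
corresponding lifts from $\Gamma$. The remainder vanishes for
$a\propto\tilde b$, so it is divisible by $x$. The quotient is a polynomial
vertex with both spins lowered by $1/2$. By induction on $2s_1$, the lifts span
all polynomial vertices.

The criterion of Section~\ref{subsec:criterion} now applies everywhere except
at the origin of the $(\omega,t)$ plane. By Hartogs' theorem, a function of two
complex variables that is holomorphic in a punctured neighborhood of a point
extends holomorphically to that point. The form factors are therefore regular
at the origin as well. We have proved:

\medskip\noindent
{\bf Result 1.} {\it For all $s_1$, $s_2$ and $J$, the lifts (\ref{eq:lift}) of
the monomials (\ref{eq:standard}) of degree $(S,J)$, with $S=d,\ldots,s_1+s_2$,
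form a free basis of the polynomial vertices over $\mathbb C[\Delta,t]$. They
form a regular basis over every domain of the $(\Delta,t)$ plane, including
domains containing $\Delta=t=0$. They also form a regular basis over every
domain in $t$ at fixed $m_1\neq m_2$.}

\subsection{The cases with \boldmath{$J\leq3$}}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{||c|c||l|c||}\hline
$J$ & $S$ & Standard monomials & $n(S,J)$\\ \hline\hline
1 & 0 & $\rho$ & 1\\
  & $\geq1$ & $u^{S-1}\{\ep,\beta,\gamma\}$ & 3\\ \hline
2 & 0 & $\bE^2,\ \bB^2$ & 2\\
  & 1 & $u\bB^2,\ \pi,\ \rho\ep,\ \rho\beta$ & 4\\
  & $\geq2$ & $u^{S-2}\{\ep,\beta,\gamma\}^2$ & 6\\ \hline
3 & 0 & $\rho\bE^2,\ \rho\bB^2$ & 2\\
  & 1 & $\gamma\bB^2,\ \pi\rho,\ \bE^2\{\ep,\beta\},\ \bB^2\{\ep,\beta\}$ & 6\\
  & 2 & $u\bB^2\{\beta,\gamma\},\ \pi\{\ep,\beta,\gamma\},\ \rho\{\ep,\beta\}^2$ & 8\\
  & $\geq3$ & $u^{S-3}\{\ep,\beta,\gamma\}^3$ & 10\\ \hline
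\end{tabular}
\caption{\it The regular basis for $J\leq3$. The symbol $\{\cdots\}^n$ stands
for all monomials of degree $n$ in the listed entries.}
\label{tab:basis}
\end{table}

The lowest ranks are listed in Table~\ref{tab:basis}. For $J=1$ the totals are
$6s_1+1$ for $d=0$ and $6s_1+3$ otherwise, in agreement with Ref.~\cite{CJ1}.

For $J=2$ every monomial is quadratic in $k^\mu e^\nu-k^\nu e^\mu$, that is,
linear in the linearized Riemann tensor. The table thus classifies the regular
gravitational transition couplings for all spins. Their number is $12s_1$ for
$d=0$ and $s_1>0$, $12s_1+4$ for $d=1$, and $12s_1+6$ for $d\geq2$. This gives
$6$ and $10$ for the $1/2\to1/2$ and $1/2\to3/2$ transitions, matching the
three and five conserved terms per parity in Ref.~\cite{Kim}.

A set with the right number of terms need not be regular. For two scalars and
$J=2$, the natural pair $\rho^2$ and $\bE^2-\bB^2$ is independent at generic
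$t$. However, Eq.~(\ref{eq:re}) gives
$\bE^2=[\omega^2(\bE^2-\bB^2)-\rho^2]/t$, so the local coupling $\bE^2$ would
have singular form factors.

\section{Equal masses and Majorana condition}
\label{sec:equal}

For $m_1=m_2$ the mass line passes through the origin, and there are conserved
vertices that are not polynomials in the field strengths. This case needs its
own basis.

\subsection{Identical mass case: \boldmath{$m_2=m_1=m$}}

Here $t=2m\omega$ and $\bq^2=\omega(\omega-2m)$. We introduce the four-vector
\begin{equation}
j=t\,e-(k\cdot e)\,k=(\rho,\ \omega\bE+\bq\times\bB)
\label{eq:j}
\end{equation}
and five conserved building blocks,
\begin{gather}
P=e\cdot p,\qquad G=(k\cdot e)^2-t\,e^2=\bE^2-\bB^2,\nonumber\\
U=Z(p,k),\qquad L=Z(k,e),\qquad Y=Z(p,j).
\label{eq:equal_blocks}
\end{gather}
As before, we begin with $s_1=0$, so that $\bz$ replaces $\bc$ in
Eq.~(\ref{eq:Z}).

From $P=(2m-\omega)\phi+\bq\cdot\bA$ we obtain $\rho=\omega P$.
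Equations~(\ref{eq:ra}), (\ref{eq:re}) and (\ref{eq:rb}) then give, in turn,
\begin{equation}
\gamma=Pu+(2m-\omega)\ep,\quad
\bE^2=\frac{\omega\,(G-P^2)}{2m},\quad
\pi=\frac{(G-P^2)\,u}{2m}-P\ep .
\label{eq:limit}
\end{equation}
With $p=2p_2-k$, Eq.~(\ref{eq:Z}) gives
\begin{equation}
U=2mu,\qquad L=\ep-i\beta,\qquad Y=PU+4m^2\ep-tL .
\label{eq:ULY}
\end{equation}
Inserting Eq.~(\ref{eq:limit}) in Eq.~(\ref{eq:rf}) and multiplying by $8m^3$
yields $GU^2=(PU+4m^2\ep)^2-4m^2t\,(\ep^2+\beta^2)$. Since
$\ep^2+\beta^2=L(2\ep-L)$, this is
\begin{equation}
G\,U^2=Y^2+2t\,LPU+t\,(4m^2-t)\,L^2 .
\label{eq:hyper}
\end{equation}
We therefore consider the monomials
\begin{equation}
\boxed{\ P^{n_P}L^{n_L}Y^{n_Y}U^{n_U}G^{n_G}
\quad\mbox{with}\quad n_U\leq1\ \ \mbox{or}\ \ n_G=0 .\ }
\label{eq:equal_basis}
\end{equation}
Their degrees are $S=n_L+n_Y+n_U$ and $J=n_P+n_L+n_Y+2n_G$. Their generating
function, $(1-w^2)/[(1-\xi)(1-w)^2(1-\tau)(1-\tau^2)]$, equals
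Eq.~(\ref{eq:count}).

Every fiber contains a complex vector $\bq\neq0$, for which $u$ can take any
nonzero value. The vectors $\bq$, $\bz$ and $\bz\times\bq$ have determinant
$u^2$. It follows that the three linear forms in $e$,
\begin{equation}
P=(2m-\omega)\phi+\bq\cdot\bA,\quad \ep=\omega\,\bz\cdot\bA-u\phi,\quad
\beta=(\bz\times\bq)\cdot\bA ,
\end{equation}
are independent for $u\neq0$. For $\omega\neq0$ this is seen by setting
$\phi=0$, and for $\omega=0$ from $\ep=-u\phi$. By Eq.~(\ref{eq:ULY}), the four
functions $U,P,L,Y$ are then algebraically independent on every fiber.

In a linear relation among the monomials (\ref{eq:equal_basis}), we eliminate
$G$ with Eq.~(\ref{eq:hyper}) and expand in powers of $U$. The lowest term of
each monomial is
\begin{equation}
U^{n_U-2n_G}\,\big[Y^2+t(4m^2-t)L^2\big]^{n_G}P^{n_P}L^{n_L}Y^{n_Y}.
\end{equation}
The exponent $n_U-2n_G$ determines both $n_U$ and $n_G$, and the bracket is a
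nonzero polynomial for every $t$. The lowest power of $U$ in the relation
therefore cannot cancel. The monomials are independent on every fiber, and by
Section~\ref{subsec:two_spins} so are their lifts. The criterion gives:

\medskip\noindent
{\bf Result 2.} {\it For $m_1=m_2$ and all $s_1$, $s_2$ and $J$, the lifts of
the monomials (\ref{eq:equal_basis}) form a regular basis over every domain in
$t$, including the points $t=0$ and $t=4m^2$. They also form a free basis of
the polynomial vertices over $\mathbb C[t]$.}

\subsection{Majorana condition}

Let $X_1$ and $X_2$ be the same Majorana particle of spin $s$, and write
$a=\tilde c$. Crossing symmetry and Bose or Fermi statistics require
\begin{equation}
\Gamma(p,k,e;c,b)=(-1)^{2s}\,\Gamma(-p,k,e;b,c).
\label{eq:majorana}
\end{equation}
Since $d=0$, the lifts contain the spinors only through $x$, which is odd under
$b\leftrightarrow c$, and $\bc$, which is even. By the covariant definitions
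(\ref{eq:equal_blocks}), the exchange reverses the signs of $P,U,Y$ and leaves
$L,G,t$ unchanged. A lift is multiplied by
\begin{equation}
(-1)^{2s-S+n_P+n_U+n_Y}=(-1)^{2s+n_P+n_L}.
\end{equation}
The expansion is unique, so Eq.~(\ref{eq:majorana}) holds term by term. For
even $n_P+n_L$ we also have $n_Y\equiv J$ modulo $2$. Hence:

\medskip\noindent
{\bf Result 3.} {\it A regular basis for a Majorana particle of any spin
consists of the lifts of the monomials (\ref{eq:equal_basis}) with even
$n_P+n_L$. For odd $J$ the whole vertex is divisible by the anapole factor $Y$.}

\medskip
The factor $Y$ is linear in $j$, so it vanishes for a real massless quantum
with $t=k\cdot e=0$. For $J=1$ the allowed monomials are $YU^{S-1}$ with
$S=1,\ldots,2s$, which are the $2s$ anapole couplings of Refs.~\cite{BHRR,BH}.
For $J=2$ they are
\begin{gather}
S=0:\ \ P^2,\ G;\qquad S=1:\ \ P^2U,\ GU,\ PL;\nonumber\\
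S\geq2:\ \ U^{S-2}\{P^2U^2,\ PLU,\ L^2,\ Y^2\}.
\end{gather}
This gives $8s+1$ regular gravitational form factors for $s\geq1/2$.

\subsection{Degenerate limit: \boldmath{$m_1\to m_2=m$}}

At $\Delta=0$, the basis of Result~1 is expressed in that of Result~2 by a
polynomial matrix $M(t)$. Both sets are independent on the fibers with
$t\neq0$. Thus $\det M(t)$ is a nonzero multiple of $t^\nu$, where $\nu$ is the
codimension of the $\mathbb C[t]$-span of the first set among the polynomial
equal-mass vertices. We now compute $\nu$.

Let ${\cal P}_J$ be the space of all polynomials in $k$ and $e$ of degree $J$
in $e$, and let $Q={\cal P}_{J-1}/D{\cal P}_J$. We regard
$\Delta=2m\omega-t$ as a polynomial in $k$. If $f\in{\cal P}_J$ is conserved at
$\Delta=0$, then $Df=\Delta g$, and the class of $g$ in $Q$ is annihilated by
$\Delta$. Every class annihilated by $\Delta$ arises in this way. The class is
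zero exactly when $g=Dh$, that is, when $f$ agrees at $\Delta=0$ with an
identically conserved polynomial $f-\Delta h$. The obstructions to continuing
$f$ to unequal masses therefore form the rotation representation
$\ker(\Delta:Q\to Q)$. After coupling to the two spins,
\begin{equation}
\nu=\sum_{S=d}^{s_1+s_2}\nu(S,J),
\label{eq:nu_sum}
\end{equation}
where $\nu(S,J)$ is the multiplicity of spin $S$ in this kernel.

For $g\in{\cal P}_{J-1}$ and a fixed index $\mu$, a telescoping sum gives
\begin{equation}
(k^\mu)^Jg=D\sum_{l=0}^{J-1}\frac{(-1)^l}{(l+1)!}\,
(k^\mu)^{J-1-l}(e^\mu)^{l+1}D^lg .
\end{equation}
All sufficiently high powers of $k$ thus annihilate $Q$, which is finite
dimensional. The kernel of $\Delta$ then has the same spin content as its
cokernel $Q/\Delta Q$. The latter is the cokernel of $D$ at $\Delta=0$, and it
can be computed with power series about $k=0$.

Near $k=0$, $\omega=m-\sqrt{m^2+\bq^2}$ is a power series in $\bq$. Also $P$ can
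replace $\phi$ as a variable, because $2m-\omega$ is invertible. Since $DP=0$,
we have $D=\bq\cdot\partial_{\bA}$ in these variables. This operator and
$\bA\cdot\partial_{\bq}$ generate an $sl(2)$ algebra that commutes with
rotations and preserves the total degree. The image of the former is therefore
complementary to the kernel of the latter. By (F1), that kernel consists of the
polynomials in $P$, $\bA$ and $\bB$, and we need its part of degree $J-1$ in $e$.

The multiplicity of spin $S$ is the number of invariants of degree $S$ in
$\bz$. By (F2) and $\bA\cdot\bB=0$, the invariants are generated by
\begin{equation}
P,\quad \bA^2,\quad \bB^2,\quad \bA\cdot\bz,\quad \bB\cdot\bz,\quad
(\bA\times\bB)\cdot\bz .
\end{equation}
The first five are algebraically independent. The square of the sixth is
$-\bA^2(\bB\cdot\bz)^2-\bB^2(\bA\cdot\bz)^2$. There is no further relation,
because the sixth alone changes sign when the component of $\bz$ along
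$\bA\times\bB$ is reversed. Consequently
\begin{equation}
\sum_{S,J}\nu(S,J)\,\xi^S\tau^J
=\frac{\tau\,(1+\tau w)}{(1-\tau)(1-\tau^2)^2(1-w)^2}.
\label{eq:nu}
\end{equation}
By Result~1, the limits of regular transition vertices are precisely the
equal-mass vertices whose form factors lie in the image of $M(t)$. The Smith
normal form of $M(t)$ then gives:

\medskip\noindent
{\bf Result 4.} {\it An equal-mass vertex regular near $t=0$ is the limit of a
transition vertex regular near $\Delta=t=0$ if and only if the Taylor
coefficients of its form factors at $t=0$ satisfy $\nu$ independent linear
conditions. The number $\nu$ is given by Eqs.~(\ref{eq:nu_sum}) and
(\ref{eq:nu}). In particular, there is no condition if $|s_2-s_1|\geq J$.}

\medskip
For $J=1$ only $\nu(0,1)=1$ is nonzero. This is the familiar vanishing of the
transition charge, visible in $\rho=\omega P$. For $J=2$ we have $\nu(0,2)=1$
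and $\nu(1,2)=2$, so there are three conditions for equal nonzero spins and two
for $d=1$. These values can be checked directly: inserting $\rho=\omega P$ and
Eq.~(\ref{eq:limit}) in the $S=0$ and $S=1$ rows of Table~\ref{tab:basis} gives
determinants proportional to $\omega$ and $\omega^2$. For $J=3$ we find
$\nu(S,3)=3$ for each of $S=0,1,2$.

\section{Discrete symmetry and decay helicity amplitudes}
\label{sec:helicity}

\subsection{Vertices of definite parity}

We return to the transition basis. When $\Delta$ is complex, we take
$m_1=(m_2^2-\Delta)^{1/2}$ on a domain with ${\rm Re}\,m_1>0$. The $X_1$ spinor
of opposite chirality is
\begin{equation}
a'=a\,(m_2-\omega+\bs\cdot\bq)/m_1 .
\label{eq:aprime}
\end{equation}
Parity reverses $\bq$ and $\bA$ and exchanges $a$ with $a'$. Invariance under P,
or under CP for two Majorana particles, selects one eigenvalue of this
operation.

The linear maps $a\to a_\pm=a\pm a'$ are rotationally covariant, with
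determinants
\begin{equation}
\pm\frac{(m_2\pm m_1)^2-t}{m_1m_2}.
\end{equation}
Where such a map is invertible, Result~1 holds with $a_\pm$ in place of $a$.
Each lift then has the parity $(\pm1)^{2s_1}(-1)^l$, where $l$ is the number of
factors $u,\ep,\gamma,\pi$. Thus {\it for every rank, $a_+$ gives a
definite-parity basis regular for $t\neq(m_2+m_1)^2$, and $a_-$ gives one
regular for $t\neq(m_2-m_1)^2$.} The first covers decay, scattering and the
degenerate limit, and the second covers pair production.

Often no point has to be excluded. Let $x_\pm=a_\pm b$. Since
$\bq\cdot\bc=m_1a'b-(m_2-\omega)x$, the pairs $(x,\bq\cdot\bc)$ and $(x_+,x_-)$
are related by an everywhere invertible matrix. If $d\geq J$, the replacement
in Eq.~(\ref{eq:lift}) can be made in factors of $u$ only. A definite-parity
basis regular for all $t$ is then
\begin{equation}
\{\ep,\beta,\gamma\}^J\,u^{d-J}\,x_+^{2s_1-l}x_-^{\,l},\qquad l=0,\ldots,2s_1 .
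\label{eq:par_diff}
\end{equation}

For the vector current only $s_1=s_2=s\geq1/2$ remains, since for two scalars
the basis is $\rho$. With $j$ as in Eq.~(\ref{eq:j}), we define
\begin{gather}
L=a\,\bs\cdot(\bE-i\bB)\,b,\qquad R=a'\bs\cdot(\bE+i\bB)\,b,\nonumber\\
W=a\,(j^0-\bs\cdot\bm j)\,b,\qquad W'=a'(j^0+\bs\cdot\bm j)\,b .
\end{gather}
The combinations $L_\pm=L\mp R$ and $W_\pm=W\pm W'$ have parity $\pm$. For
$s=1/2$ they are the magnetic dipole, electric dipole, charge-radius and
anapole couplings. Evaluating $\ep,\beta,\gamma$ with $\bc$, and using
Eq.~(\ref{eq:aprime}), the Pauli algebra and Eq.~(\ref{eq:ra}), we find
\begin{gather}
L=\ep-i\beta,\qquad W=x\rho-\omega\ep-\gamma,\nonumber\\
m_1R=W+m_2(\ep+i\beta),\qquad m_1W'=2m_2\,x\rho-m_2W-tL .
\end{gather}
These equations determine $x\rho,\ep,\beta,\gamma$ with only $m_2$ in the
denominators. All lifts are therefore combinations of $L_\pm$ and $W_\pm$ times
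polynomials of degree $2s-1$ in $x_\pm$. The last equation and its parity image
give the Gordon identities
$2m_2\,x_\pm\rho=(m_2\pm m_1)W_\pm+tL_\pm$, and hence
\begin{equation}
(m_2+m_1)\,x_-W_+=x_+\big[(m_2-m_1)W_-+tL_-\big]-t\,x_-L_+ .
\end{equation}
Eliminating $x_-W_+$ leaves the $6s+1$ vertices
\begin{equation}
W_+\,x_+^{2s-1},\qquad \{L_+,L_-,W_-\}\,x_+^{2s-1-l}x_-^{\,l},\qquad
l=0,\ldots,2s-1 .
\label{eq:par_same}
\end{equation}
They are ${\cal N}$ regular vertices that span the basis of Result~1 with
regular coefficients, so they also form a regular basis. Thus {\it
Eqs.~(\ref{eq:par_diff}) and (\ref{eq:par_same}) give definite-parity vector
vertices that are regular in $t$ and in the mass splitting, for bosons and
fermions alike.} For integer $s$, Eq.~(\ref{eq:par_same}) has $3s+1$ even and
$3s$ odd terms, as in Ref.~\cite{CJ1}.

\subsection{Decay helicity amplitudes}

As a check, consider the decay $X_2\to VX_1$ with a virtual vector boson $V$,
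$s_1=0$ and $s_2=S\geq1$. The vertex is
$\Gamma=(f_E\,\ep+f_M\beta+f_T\gamma)\,u^{S-1}$. We take $\bq=(0,0,\kappa)$, the
longitudinal polarization $e=(\kappa,0,0,\omega)/\sqrt t$, and the transverse
polarizations $\bA_\pm=(1,\pm i,0)/\sqrt2$. The amplitudes are
\begin{align}
\Gamma_0&=\sqrt t\,f_E\,(\kappa\zeta_3)^{S-1}\,\zeta_3,\nonumber\\
\Gamma_\pm&=(\omega f_E\mp i\kappa f_M-\kappa^2f_T)\,
(\kappa\zeta_3)^{S-1}\,\bA_\pm\cdot\bz .
\end{align}
At $t=0$ the longitudinal amplitude vanishes, while the two transverse ones are
unconstrained. At the endpoint $\kappa\to0$ we have $\omega=\sqrt t$. The
leading terms of all three amplitudes then scale as $\kappa^{S-1}$ and are
fixed by the single number $f_E$. The known endpoint relations~\cite{Zwicky}
are thus satisfied for arbitrary regular form factors.

\section{Conclusions}
\label{sec:conclusions}

We have constructed the general vertex of a conserved symmetric current of any
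rank between two massive particles of any spins. Four families of monomials in
eight building blocks give form factors without kinematic singularities or
constraints at $t=0$, at either threshold, or in the limit of small mass
splitting. At equal masses five building blocks suffice, and the Majorana
condition becomes a rule on two exponents. The two bases differ in the
degenerate limit by finitely many conditions at $t=0$, counted by
Eq.~(\ref{eq:nu}).

The analysis is restricted to four dimensions, massive $X_{1,2}$ and symmetric
currents with no trace condition. For $J\geq2$, $s_1>0$ and $d<J$, our basis
that is regular for all $t$ is chiral, and each of the two definite-parity
bases omits one threshold. A single explicit definite-parity basis for these
cases has not been obtained here.

\end{document}
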